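\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\kl}[2]{D_{\mathrm{kl}}(#1\,\|\,#2)}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}

\title{An integral test for time-uniform estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which error bounds an estimator can satisfy at all sample sizes
at once. In a one-parameter family with Fisher information at most $I$, every
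estimator violates a nonincreasing bound $t(n)=\psi_n/\sqrt{nI}$ infinitely
often, almost surely and at almost every parameter, whenever
$\sum_n n^{-1}\psi_n e^{-\psi_n^2/2}$ diverges. In smooth families with
information $I$, convergence of the series makes the bound attainable, so the
threshold lies at $nI\,t(n)^2=2\log\log n+3\log\log\log n$. This sharpens the
$\Omega(\sqrt{n^{-1}\log\log n})$ bound of Duchi and Haque, under a weaker
hypothesis. For a Gaussian mean, we also find an exactly minimax estimator for
every $t$.
\end{abstract}

\section{Introduction}

Suppose that $X_1,X_2,\dots$ are drawn independently from an unknown
$P\in\cP$ and that we wish to estimate a real parameter $\theta(P)$. Following
\citet{DuchiHa24}, call a sequence $\hat\theta_n=\hat\theta_n(X_{1:n})$ an
\emph{$(\alpha,t(\cdot))$-estimator} if
\begin{equation*}
  \P\big(|\hat\theta_n-\theta(P)|\le t(n)\text{ for all }n\big)\ge 1-\alpha
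  \qquad\text{for every }P\in\cP.
\end{equation*}
One can always reuse an earlier estimate, so $t$ may be replaced by its
running minimum, and we take $t$ nonincreasing throughout. We ask for exactly
which $t$ such an estimator exists.

The question is that of the narrowest possible confidence
sequence~\citep{DarlingRo67,HowardRaMcSe21}. For the sample mean of Gaussian
data the answer is classical. Kolmogorov's test~\citep{Erdos42,Feller43} says
that, for increasing $\psi_n$, the standardized error eventually stays below
$\psi_n$ if and only if $\sum_n n^{-1}\psi_ne^{-\psi_n^2/2}<\infty$. Mixture
martingales give boundaries close to this threshold~\citep{RobbinsSi70}, and
\citet{Balsubramani26} interprets the test as a normalizability condition on
the mixing prior. These results concern the fluctuations of a given statistic,
and leave open whether a different estimator could do better.

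Less is known about lower bounds that apply to all procedures.
\citet{Farrell64} proves an iterated-logarithm bound on the expected sample
size of sequential tests in exponential families. \citet{JamiesonMaNoBu14}
transfer it to bandit problems, and \citet{AgrawalRaRa25} prove bounds of this
type for general families. \citet{KirichenkoGr21} show that the rate
$n^{-1}\log\log n$ is minimax for the squared error of a Gaussian mean under
arbitrary stopping. The work closest to ours is that of \citet{DuchiHa24}.
From their lower bound for a sequence of binary tests, they deduce that if
$\kl{P_\theta}{P_{\theta'}}\le M(\theta-\theta')^2$, then
\begin{equation}\label{eq:dh}
  t(n)\ge\sqrt{\frac{1-\alpha}{8M}}\cdot\sqrt{\frac{\log\log n}{n}}
  \quad\text{infinitely often.}
\end{equation}

We show that Kolmogorov's test binds every estimator. Our only assumption is
that the family $\{P_\theta\}_{\theta\in\Theta}$, indexed by an interval,
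satisfies the Hellinger bound
\begin{equation}\label{eq:H}
  H(P_\theta,P_{\theta'}):=\|\sqrt{p_\theta}-\sqrt{p_{\theta'}}\|
  \le\tfrac12\sqrt I\,|\theta-\theta'|
  \qquad\text{for all }\theta,\theta'\in\Theta,
\end{equation}
which is the integrated form of ``Fisher information at most $I$.'' Define
\begin{equation*}
  \Sigma_I(t)=\sum_{n\ge1}\frac{\psi_n}{n}\,e^{-\psi_n^2/2},
  \qquad \psi_n=\max\{1,\sqrt{nI}\,t(n)\}.
\end{equation*}
If $\Sigma_I(t)=\infty$, then every estimator fails infinitely often with
probability one, at almost every parameter (Theorem~\ref{thm:lower}). The
hypothesis of~\eqref{eq:dh} implies~\eqref{eq:H} with $I=2M$, so this
multiplies the constant in~\eqref{eq:dh} by $\sqrt{8/(1-\alpha)}$ and supplies
all lower-order terms. No further improvement is possible: in smooth families,
$\Sigma_I(t)<\infty$ suffices for attainability after a burn-in period
(Theorem~\ref{thm:upper}). For a Gaussian mean we find the smallest feasible
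$\alpha$ exactly, for every $t$ (Theorem~\ref{thm:exact}). Our converse does
use smoothness, and we do not claim that the test is sufficient under
\eqref{eq:H} alone.

In place of a reduction to testing, we charge an estimator for the posterior
mass of the parameters that it rules out. The total charge has expectation at
most one, and we bound it below by the series. The likelihood approximation
that this requires need not hold at every scale under~\eqref{eq:H}. However, a
square-function estimate in the style of \citet{Dorronsoro85} shows that its
errors are summable across scales.

\paragraph{Notation}
A family satisfying~\eqref{eq:H} is dominated by a countable mixture $\mu$ of
its members. We write $\xi_\theta=\sqrt{p_\theta}$ for jointly measurable root
densities and $\|\cdot\|$ for the norm of $L^2(\mu)$. A Lipschitz curve in
$L^2(\mu)$ is differentiable almost everywhere and is the integral of its
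derivative, and $I(\theta)=4\|\xi'_\theta\|^2$ is the Fisher information. The
law of an i.i.d.\ sequence from $P_\theta$ is $\P_\theta$, and
$L_n(x)=\prod_{i\le n}p_x(X_i)$ is the likelihood. We use two standard facts:
the total variation distance between $n$-samples from $P_\theta$ and $P_x$ is
at most $\sqrt n\,H(P_\theta,P_x)$, and
\begin{equation}\label{eq:affinity}
  \P_\theta(L_n(x)\ge L_n(\theta))
  \le\big(1-\tfrac12H^2(P_\theta,P_x)\big)^n
  \le e^{-nH^2(P_\theta,P_x)/2}.
\end{equation}
Estimators may use independent randomness, which we regard as observed at time
zero. The positive constants $c,C$ may change from line to line.

\section{Reduction from estimation to exclusion times}

\subsection{The cost of excluding a parameter}

Let $J\subset\Theta$ be a compact interval, draw $\theta$ uniformly from $J$,
and let $\P$ be the joint law of $\theta$ and the data. The posterior density
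is $\pi_n(x)=L_n(x)/\int_JL_n$. Given an estimator and a starting time $n_0$,
define the nested closed intervals and \emph{exclusion times}
\begin{equation*}
  \cC_n=\bigcap_{k=n_0}^n[\hat\theta_k-t(k),\hat\theta_k+t(k)],
  \qquad \tau(x)=\inf\{n\ge n_0:x\notin\cC_n\}.
\end{equation*}

\begin{proposition}\label{prop:budget}
The cost $D=\int_J\pi_{\tau(x)}(x)\ind{\tau(x)<\infty}\,dx$ satisfies
$\E[D]\le1$.
\end{proposition}
\begin{proof}
The set $\{x:\tau(x)=n\}$ is known at time $n$, so
$\E\int_J\pi_n(x)\ind{\tau(x)=n}\,dx=\P(\tau(\theta)=n)$. Sum over $n$.
\end{proof}

Here is the intuition, with $I=1$. At time $m$ the posterior is roughly normal
with variance $1/m$. The interval $\cC_m$ must miss a window of width
$1/(m\,t(m))$ at distance $t(m)$ from the posterior center, and this window
has mass of order $\psi_m^{-1}e^{-\psi_m^2/2}$. The estimator must pay for a
new window every $m/\psi_m^2$ observations, so its cost per observation is the
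$m$th term of $\Sigma_I(t)$.

\subsection{Hardness of the estimation problem}

\begin{theorem}\label{thm:lower}
Suppose that $\{P_\theta\}$ satisfies~\eqref{eq:H}, that $t$ is nonincreasing,
and that $\Sigma_I(t)=\infty$. Then for every estimator sequence and Lebesgue
almost every $\theta\in\Theta$,
\begin{equation*}
  \P_\theta\big(|\hat\theta_n-\theta|>t(n)\text{ infinitely often}\big)=1.
\end{equation*}
\end{theorem}

As in the superefficiency theorem of \citet{LeCam53}, the exceptional null set
is necessary: Hodges' estimator of a Gaussian mean is eventually exact at $0$.

\begin{corollary}\label{cor:lower}
Under~\eqref{eq:H}, if an $(\alpha,t(\cdot))$-estimator exists for some
$\alpha<1$, then $\Sigma_I(t)<\infty$. In particular,
\begin{equation*}
  t(n)>\sqrt{\frac{2\log\log n+3\log\log\log n}{nI}}
  \quad\text{infinitely often,}
\end{equation*}
and $t(n)>\sqrt{2\log\log n/(nI)}$ outside a set of $n$ of logarithmic density
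zero.
\end{corollary}
\begin{proof}
The first claim is immediate. The function $\psi e^{-\psi^2/2}$ decreases on
$[1,\infty)$, and $\psi_n^2=2\log\log n+a\log\log\log n$ gives a divergent
series exactly when $a\le3$. This proves the second claim. When
$\psi_n^2\le2\log\log n$, the $n$th term is at least $1/(n\log n)$, so the
third follows from Kronecker's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We begin with some normalizations. Rescale so that $I=1$, and take $\Theta$
open. We may assume that $I(\theta)=1$ almost everywhere. Indeed, let $g$ be
an indefinite integral of $\sqrt{1-I(\theta)}$, and supplement each
observation with an independent $\mathsf N(g(\theta),1)$ variable, which the
estimator ignores. The root density of the product family is Lipschitz, and
its information is $I(\theta)+g'(\theta)^2=1$ almost everywhere, so it again
satisfies~\eqref{eq:H}.

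Almost every $\theta$ now lies in the interior of a compact interval
$J\subset\Theta$, with rational endpoints and length at most one, such that
\begin{equation}\label{eq:sep}
  H(P_\theta,P_x)\ge|x-\theta|/3\qquad\text{for all }x\in J.
\end{equation}
Suppose that the theorem fails. Then there are such an interval $J$, a compact
set $F$ in its interior on which~\eqref{eq:sep} holds, and a time $n_0$ for
which
\begin{equation*}
  G=\{\theta\in F\text{ and }|\hat\theta_n-\theta|\le t(n)
  \text{ for all }n\ge n_0\}
\end{equation*}
has probability $\gamma=\P(G)>0$. Put $\eta=\gamma/10$, $K=17/\eta$, and
$\delta_0=\dist(F,\R\setminus J)$.

Replace $t(n)$ by $\max\{t(n),4K/\sqrt n\}$. The series still diverges: either
$t$ is eventually unchanged, or for infinitely many $n$ the new $\psi_m$ is at
most $4\sqrt2K$ on all of $[n,2n]$, and each such block contributes a fixed
positive amount. Thus we may assume $\psi_n=\sqrt n\,t(n)\ge4K$. Divergence
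also forces $t(n)\to0$. Define $\cC_n$, $\tau$, and $D$ using the new $t$. On
$G$, we have $\theta\in\cC_n$ for all $n\ge n_0$.

Our first lemma says that the posterior is high at the true parameter.

\begin{lemma}\label{lem:height}
There is $c_0>0$ such that
$\P(\theta\in F,\ \inf_{u\ge n}\pi_u(\theta)<c_0\sqrt n)\le\eta$ for all
$n\ge1$.
\end{lemma}
\begin{proof}
Let $A=10/\eta$ and $R(x)=\Leb\{y\in J:L_n(y)\ge L_n(x)\}$. For $\theta\in F$,
inequalities \eqref{eq:affinity} and~\eqref{eq:sep} give
$\E_\theta R(\theta)\le\int e^{-ny^2/18}dy\le8/\sqrt n$. Hence
$\P(\theta\in F,\ R(\theta)>A/\sqrt n)\le8/A$. The set
$\{x\in J:R(x)\le A/\sqrt n\}$ is contained in a nested union of level sets of
$L_n$, each of measure at most $A/\sqrt n$, so it has measure at most
$A/\sqrt n$. Conditioning on the data therefore gives
\begin{equation*}
  \P\big(R(\theta)\le A/\sqrt n,\ \pi_n(\theta)\le\sqrt n/A^2\big)\le1/A.
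\end{equation*}
Finally, $1/\pi_u(\theta)=\int_JL_u(y)/L_u(\theta)\,dy$ is a nonnegative
supermartingale under $\P_\theta$. By Ville's inequality,
$\inf_{u\ge n}\pi_u(\theta)\ge\pi_n(\theta)/A$ except with probability $1/A$.
Take $c_0=A^{-3}$.
\end{proof}

The second says that points very near the truth are rarely excluded early.

\begin{lemma}\label{lem:early}
$\limsup_n\P\big(\theta\in F\cap\cC_n,\
[\theta-\eta/\sqrt n,\theta+\eta/\sqrt n]\not\subset\cC_n\big)\le\eta$.
\end{lemma}
\begin{proof}
As $\cC_n$ is an interval, the event requires $\theta+h\notin\cC_n$ for one of
$h=\pm\eta/\sqrt n$. The $n$-samples from $P_\theta$ and $P_{\theta+h}$ are
within $\eta/2$ in total variation. Substituting $x=\theta+h$, for large $n$
we obtain
\begin{equation*}
  \P(\theta\in F\cap\cC_n,\ \theta+h\notin\cC_n)
  \le\frac\eta2+\frac1{\Leb(J)}\int_J
  \P_x\big(0<\dist(x,\cC_n)\le\eta/\sqrt n\big)\,dx.
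\end{equation*}
Since $\dist(x,\cC_n)$ is nondecreasing in $n$, the event on the right occurs
for only finitely many $n$ on each sample path. The integral tends to zero by
dominated convergence.
\end{proof}

We next quantify how far the model is from a Gaussian one at scale $\delta$.
For $\theta\in F$ and $|h|\le\delta\le\delta_0$, write
$\Delta_h=\xi_{\theta+h}-\xi_\theta$ and
\begin{align*}
  r(\theta,h,\delta)&=\Big\|\Delta_h-\frac h\delta\Delta_\delta\Big\|^2
  +\int\Delta_h^2\min\Big\{1,\frac{|\Delta_h|}{\xi_\theta}\Big\}d\mu,\\
  \varepsilon(\delta)&=\frac1{\delta^3}\int_F\int_{-\delta}^{\delta}
  r(\theta,h,\delta)\,dh\,d\theta,
\end{align*}
where the minimum is $1$ when $\xi_\theta=0$. The first term of $r$ measures
nonlinearity, and the second is a Lindeberg remainder. We prove the following
lemma in Section~\ref{sec:scales}.

\begin{lemma}\label{lem:scales}
$\int_0^{\delta_0}\varepsilon(\delta)\,\delta^{-1}d\delta<\infty$.
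\end{lemma}

Let $Y_h=\Delta_h/\xi_\theta$, so that $p_{\theta+h}/p_\theta=(1+Y_h)^2$. Then
$\E_\theta Y_h=-\|\Delta_h\|^2/2$ and
$\E_\theta Y_h^2\le\|\Delta_h\|^2\le h^2/4$. Under $\P_\theta$, the process
\begin{equation*}
  S_u=\frac2\delta\sum_{i\le u}\big(Y_\delta(X_i)-\E_\theta Y_\delta\big)
\end{equation*}
is therefore a centered random walk whose steps have variance at most one.

\begin{lemma}\label{lem:lan}
For $\theta\in F$ and $|h|\le\delta\le\delta_0$, with $\P_\theta$-probability
at least $1-Cm\,r(\theta,h,\delta)$,
\begin{equation}\label{eq:lan}
  \log\frac{L_u(\theta+h)}{L_u(\theta)}\ge hS_u-\frac{uh^2}2-1
  \qquad\text{for all }u\le m.
\end{equation}
\end{lemma}
\begin{proof}
Write $r=r(\theta,h,\delta)$, $Z_i=Y_h(X_i)$, and
$V_i=Z_i\ind{|Z_i|\le1/2}$. Then $\P_\theta(|Z_i|>1/2)\le8r$ and
$\E_\theta V_i^4\le\E_\theta|V_i|^3\le r$. Outside an event of probability
$8mr$, we have $Z_i=V_i$ for all $i\le m$. The inequality
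$2\log(1+y)\ge2y-y^2-2|y|^3$, valid for $|y|\le1/2$, then gives
\begin{equation*}
  \log\frac{L_u(\theta+h)}{L_u(\theta)}
  \ge hS_u-2u\|\Delta_h\|^2+M_u-M_u'-2\sum_{i\le m}|V_i|^3,
\end{equation*}
where $M_u=2\sum_{i\le u}(Z_i-\E_\theta Z_i)-hS_u$ and
$M_u'=\sum_{i\le u}(V_i^2-\E_\theta V_i^2)$. These are centered random walks
with step variances at most $4r$ and $r$. By Kolmogorov's and Markov's
inequalities, each of the last three terms is at most $1/3$ in absolute value
for all $u\le m$, except with probability $Cmr$. Finally,
$2\|\Delta_h\|^2\le h^2/2$.
\end{proof}

\paragraph{A good event at time $m$.}
Fix a large $m$ and abbreviate
\begin{equation*}
  t=t(m),\qquad\psi=\psi_m,\qquad w=\frac1{mt},\qquad
  \ell=\Big\lfloor\frac{\eta^2}{4t^2}\Big\rfloor.
\end{equation*}
For large $m$ we have $4t\le\delta_0$, $n_0\le\ell<m$, and
$\sqrt\ell\ge\eta/(3t)$. Choose $\delta_m\in[2t,4t]$ with
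\begin{equation}\label{eq:deltam}
  \varepsilon(\delta_m)\le2\int_{2t}^{4t}\varepsilon(\delta)\frac{d\delta}\delta,
\end{equation}
and define $S_u$ using $\delta=\delta_m$. Let $B_m$ be the set of
$h\in[-\delta_m,\delta_m]$ for which~\eqref{eq:lan} fails. Let $G_m$ be the
event that $G$ occurs and
\begin{enumerate}
\item[(a)] $[\theta-2t,\theta+2t]\subset\cC_\ell$;
\item[(b)] $\pi_u(\theta)\ge c_0\sqrt\ell$ for all $u\ge\ell$, and
  $\pi_u(\theta)\ge c_0\sqrt{m/2}$ for all $u\ge m/2$;
\item[(c)] $|S_m|\le K\sqrt m$, and $|S_m-S_u|\le K/t+(m-u)t/16$ for all
  $u\le m$;
\item[(d)] $\Leb(B_m)\le w/2$.
\end{enumerate}
We bound the probability that $G$ occurs and a given condition fails. For (a)
it is at most $2\eta$ for large $m$, by Lemma~\ref{lem:early}. For (b) it is
at most $2\eta$, by Lemma~\ref{lem:height}. For (c), we use the inequality of
\citet{HajekRe55}: a centered walk with step variance at most one leaves an
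increasing boundary $\pm a_k$ with probability at most $\sum_{k\ge1}a_k^{-2}$.
Applied to the reversed walk, together with Chebyshev's inequality, it gives
the bound $K^{-2}+16/K\le\eta$. For (d), Lemma~\ref{lem:lan} and Fubini's
theorem give
$\E[\Leb(B_m)\ind{\theta\in F}]\le Cm\delta_m^3\varepsilon(\delta_m)$, and we
apply Markov's inequality. Altogether, for all $m$ beyond some $m_1$,
\begin{equation}\label{eq:good}
  \P(G_m)\ge\gamma/2-C\psi_m^4\,\varepsilon(\delta_m).
\end{equation}

\paragraph{The excluded window.}
Suppose that $G_m$ occurs, and let $z=S_m/m$. Since $\psi\ge4K$, we have
$|z|\le t/4$ and $w\le t/4$. The interval $\cC_m$ has length at most $2t$, so
it misses at least one of the two windows
\begin{equation*}
  \theta+z+(t,t+w]\qquad\text{and}\qquad\theta+z-(t,t+w].
\end{equation*}
Let $A_m$ be such a window with the points of $\theta+B_m$ removed. Then
$A_m\subset J$ and $\Leb(A_m)\ge w/2$. Take $x=\theta+h\in A_m$ and let
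$u=\tau(x)$. We have $3t/4\le|h|\le3t/2$, so $\ell<u\le m$ by (a). Completing
the square,
\begin{equation*}
  hS_m-\frac{mh^2}2\ge-\frac{m(h-z)^2}2\ge-\frac{m(t+w)^2}2
  \ge-\frac{\psi^2}2-2.
\end{equation*}
Hence~\eqref{eq:lan} and (c) imply
\begin{align*}
  \log\frac{L_u(x)}{L_u(\theta)}
  &\ge-\frac{\psi^2}2-3+\frac{(m-u)h^2}2-|h|\,|S_m-S_u|\\
  &\ge-\frac{\psi^2}2-3-\frac{3K}2+\frac3{16}(m-u)t^2.
\end{align*}
Moreover, $\pi_u(\theta)\ge c\sqrt m\,e^{-(m-u)t^2/16}$. For $u\ge m/2$ this
is immediate from (b). For $u<m/2$, condition (b) gives
$\pi_u(\theta)\ge c\sqrt m/\psi\ge c\sqrt m\,e^{-\psi^2/32}$, and
$(m-u)t^2\ge\psi^2/2$. Since $\pi_u(x)=\pi_u(\theta)L_u(x)/L_u(\theta)$, we
conclude that
\begin{equation}\label{eq:discount}
  \sqrt m\,e^{-\psi_m^2/2}
  \le C\,\pi_{\tau(x)}(x)\,e^{-(m-\tau(x))t(m)^2/8}
  \qquad\text{for all }x\in A_m.
\end{equation}

\paragraph{Accumulating the costs.}
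Set $A_m=\emptyset$ when $G_m$ fails. A point $x=\theta+h$ may belong to many
of the sets $A_m$, but the exponential factor in~\eqref{eq:discount} limits
its total charge. Indeed, $x\in A_m$ implies $m\ge\tau(x)$ and
$2|h|/3\le t(m)\le4|h|/3$, so
\begin{equation*}
  \sum_{m\ge m_1:\,x\in A_m}t(m)^2e^{-(m-\tau(x))t(m)^2/8}
  \le\sum_{k\ge0}2h^2e^{-kh^2/18}\le38.
\end{equation*}
Multiply~\eqref{eq:discount} by $t(m)^2$, sum over $m$, and integrate over
$x\in J$. As $\Leb(A_m)\ge1/(2m\,t(m))$ on $G_m$, this yields
\begin{equation*}
  \sum_{m\ge m_1}\frac{\psi_m}me^{-\psi_m^2/2}\,\mathbf 1_{G_m}\le CD.
\end{equation*}
Taking expectations and applying Proposition~\ref{prop:budget}
and~\eqref{eq:good},
\begin{equation*}
  \frac\gamma2\sum_{m\ge m_1}\frac{\psi_m}me^{-\psi_m^2/2}
  \le C+C\sum_{m\ge m_1}\frac{\psi_m^5}me^{-\psi_m^2/2}\varepsilon(\delta_m).
\end{equation*}
By~\eqref{eq:deltam}, the last sum is at most
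\begin{equation*}
  2\int_0^{\delta_0}\varepsilon(\delta)
  \bigg[\sum_{m:\,\delta/4\le t(m)\le\delta/2}
  \frac{\psi_m^5}me^{-\psi_m^2/2}\bigg]\frac{d\delta}\delta.
\end{equation*}
The bracket is at most $\delta^5\sum_mm^{3/2}e^{-m\delta^2/32}\le C$, so the
integral is finite by Lemma~\ref{lem:scales}. Thus $\Sigma_1(t)<\infty$, a
contradiction.
\end{proof}

\section{Applying the lower bound}

To apply Theorem~\ref{thm:lower} we need only check~\eqref{eq:H}. The
inequality $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ gives
\begin{equation*}
  4H^2(P,Q)\le\kl PQ+\kl QP.
\end{equation*}
Thus $\kl{P_\theta}{P_{\theta'}}\le M(\theta-\theta')^2$ implies~\eqref{eq:H}
with $I=2M$.

The bound is needed for all pairs in some interval. This is how the proof of
\citet{DuchiHa24} uses it, although their statement fixes one argument at a
point $\theta_0$. To see that the latter is not enough, let $X=\theta$ with
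probability $\theta^2$ and $X=0$ otherwise, where $\theta\in[0,1/2]$. Then
$\kl{P_0}{P_\theta}\le2\theta^2$. Yet $\max_{i\le n}X_i$ is an
$(\alpha,t(\cdot))$-estimator for $t(n)=\sqrt{\log(1/\alpha)/n}$, because
$t(n)<\theta$ implies $(1-\theta^2)^n<\alpha$.

When the information varies with $\theta$, the theorem gives a pointwise
efficiency bound.

\begin{proposition}\label{prop:pointwise}
Suppose that $\theta\mapsto\xi_\theta$ is locally Lipschitz on an open
interval. For every estimator sequence and almost every $\theta$,
\begin{equation*}
  \limsup_{n\to\infty}\sqrt{\frac n{2\log\log n}}\,|\hat\theta_n-\theta|
  \ge\frac1{\sqrt{I(\theta)}}\qquad\P_\theta\text{-almost surely.}
\end{equation*}
\end{proposition}
\begin{proof}
For $\epsilon>0$, let $s$ be an indefinite integral of
$\sqrt{I(\theta)+\epsilon}$. This map is locally bi-Lipschitz, so it preserves
null sets, and in the parameter $s$ the family satisfies~\eqref{eq:H} with
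$I=1$. By Theorem~\ref{thm:lower}, for almost every $\theta$ we have
$|s(\hat\theta_n)-s(\theta)|>\sqrt{2\log\log n/n}$ infinitely often, almost
surely. (Define $s$ arbitrarily outside $\Theta$.) If
$\hat\theta_n\not\to\theta$, the claim is trivial. Otherwise, use
$s'(\theta)=\sqrt{I(\theta)+\epsilon}$ and let $\epsilon\to0$ along a
sequence.
\end{proof}

Both results cover confidence sequences of random width. Taking
$\hat\theta_n$ to be the midpoint of the $n$th interval, the half-widths obey
the same lower bounds on the event that the intervals cover $\theta$.

\subsection{Location models}

Let $p_\theta(x)=f(x-\theta)$, where $\sqrt f$ is absolutely continuous and
$I=4\int((\sqrt f)')^2$ is finite. Then~\eqref{eq:H} holds with no further
condition. For instance, $f$ may have compact support, in which case the
KL-divergence between distinct members of the family is infinite.

\begin{example}[Gaussian and Cauchy location models]
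For the family $\mathsf N(\theta,\sigma^2)$ we have $I=\sigma^{-2}$, and
Corollary~\ref{cor:lower} gives
$t(n)>\sigma\sqrt{(2\log\log n+3\log\log\log n)/n}$ infinitely often. For the
Cauchy family with scale $\sigma$ we have $I=1/(2\sigma^2)$, and the bound is
$\sqrt2$ times larger.
\end{example}

\subsection{Generalized linear models}

Suppose that $X$ has a fixed law and that $Y$ has conditional density
$\exp(\theta T(y,x)-A(\theta\mid x))$. Let $v(\theta)=\E[A''(\theta\mid X)]$.
By Taylor's theorem, on any interval where $v\le I$ we have
$\kl{P_\theta}{P_{\theta'}}\le I(\theta-\theta')^2/2$, and
hence~\eqref{eq:H}. If $v$ is finite and continuous near $\theta_0$, every
$(\alpha,t(\cdot))$-estimator with $\alpha<1$ therefore has
$\limsup_n\sqrt{n/(2\log\log n)}\,t(n)\ge v(\theta_0)^{-1/2}$.

\begin{example}[Logistic regression]
For $y\in\{-1,1\}$ and $T(y,x)=yx$ we have $A''(\theta\mid x)\le x^2$. Thus
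Theorem~\ref{thm:lower} and Corollary~\ref{cor:lower} hold with $I=\E[X^2]$.
\end{example}

\subsection{Models with nuisance parameters}

Let $\theta:\cP\to\R$ have influence function $\dot\theta$ at $P$, in the
sense of \citet[Chapter 25]{VanDerVaart98}. Call a submodel
$\{P_h\}\subset\cP$ with $P_0=P$ \emph{regular} if $h\mapsto\sqrt{p_h}$ and
$h\mapsto\theta(P_h)$ are continuously differentiable near $0$. If its score
is $g$, the second map has derivative $\E_P[\dot\theta g]$ at $0$.

\begin{proposition}\label{prop:semi}
If $\dot\theta$ is an $L^2(P)$-limit of scores of regular submodels, then
every $(\alpha,t(\cdot))$-estimator with $\alpha<1$ satisfies
\begin{equation*}
  \limsup_{n\to\infty}\sqrt{\frac n{2\log\log n}}\;t(n)
  \ge\sqrt{\E_P[\dot\theta^2]}.
\end{equation*}
\end{proposition}
\begin{proof}
Take a regular submodel with $\E_P[\dot\theta g]\ne0$, and reparametrize it
near $0$ by $\theta(P_h)$. Its information is continuous, and at $P$ it equals
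$\E_P[g^2]/\E_P[\dot\theta g]^2$. Apply Corollary~\ref{cor:lower} on shrinking
neighborhoods of $P$, and then let $g\to\dot\theta$.
\end{proof}

The constant matches the law of the iterated logarithm for the average of
$\dot\theta(X_i)$. It is $\sqrt{32/(1-\alpha)}$ times the corresponding
constant of \citet{DuchiHa24}.

\section{Attaining the lower bound}

\subsection{Smooth families}

\begin{theorem}\label{thm:upper}
Let $\theta\mapsto P_\theta$ be injective on a compact interval $\Theta_0$ of
positive length. Suppose that, on an open interval containing $\Theta_0$, the
curve $\xi_\theta$ has a H\"older continuous derivative in $L^2(\mu)$ and
$I(\theta)\equiv I>0$. For nonincreasing $t$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Sigma_I(t)<\infty$.
\item[(ii)] Some estimator sequence satisfies
  \begin{equation*}
    \lim_{N\to\infty}\sup_{\theta\in\Theta_0}
    \P_\theta\big(|\hat\theta_n-\theta|>t(n)\text{ for some }n\ge N\big)=0.
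  \end{equation*}
\item[(iii)] Some estimator sequence satisfies
  $\P_\theta(|\hat\theta_n-\theta|\le t(n)\text{ for all large }n)>0$ on a
  subset of $\Theta_0$ of positive measure.
\end{enumerate}
\end{theorem}

Constant information is a matter of parametrization. If $I(\theta)$ is merely
positive, passing to the Fisher arc length $\int^\theta\sqrt{I(u)}\,du$ makes
the information one and preserves the other hypotheses. The theorem covers,
for example, the Gaussian, Cauchy, logistic, and Laplace location families. It
shows that the coefficient $3$ in Corollary~\ref{cor:lower} cannot be
increased. The proof uses a fixed-sample estimator, which we construct in
Section~\ref{sec:onestep}. Let $\Phi$ be the standard normal distribution
function.

\begin{lemma}\label{lem:onestep}
Under the hypotheses of Theorem~\ref{thm:upper}, there are $\kappa>0$ and
estimators $\tilde\theta_n$ such that, for all $\theta\in\Theta_0$, $z\ge0$,
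and $n$,
\begin{equation*}
  \P_\theta\big(\sqrt{nI}\,|\tilde\theta_n-\theta|>z\big)
  \le2\Phi(-z)+Cn^{-\kappa}.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{thm:lower}.
Assume (i), with $I=1$. Then $\psi_n\to\infty$, since a bound on $\psi_n$
gives a bound on $\psi_m$ throughout $[n,2n]$. Replacing $t(n)$ by
$\min\{t(n),n^{-1/2}\log n\}$ for $n\ge8$ preserves convergence and
monotonicity, so we may choose $n_1\ge8$ with $2\le\psi_n\le\log n$ for all
$n\ge n_1$. Define update times
\begin{equation*}
  n_{j+1}=\min\{n>n_j:(n-n_j)\,t(n)^2\ge1\},
\end{equation*}
which are finite because $\psi_n\to\infty$. Output
$\hat\theta_n=\tilde\theta_{n_j}$ for $n_j\le n<n_{j+1}$, and
$\hat\theta_n=\tilde\theta_n$ for $n<n_1$.

Let $m_j=n_{j+1}-1$, $s_j=t(m_j)$, and $z_j=\psi_{m_j}$. By minimality of
$n_{j+1}$, we have $n_js_j^2>z_j^2-1$. An error in block $j$ requires
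$|\tilde\theta_{n_j}-\theta|>s_j$, so its probability is at most
\begin{equation*}
  2\Phi\Big(-\sqrt{z_j^2-1}\Big)+Cn_j^{-\kappa}
  \le Cz_j^{-1}e^{-z_j^2/2}+Cn_j^{-\kappa}.
\end{equation*}
It suffices to show that these bounds are summable. Since
$n_{j+1}-n_j\ge t(n_j)^{-2}\ge n_j/\log^2n_j$, there are $O(k^2)$ update times
in $[2^k,2^{k+1})$, and so $\sum_jn_j^{-\kappa}<\infty$.

For the first term, let $N_j$ be the set of integers in $[m_j,m_j+s_j^{-2})$.
These sets are disjoint, because $m_{j+1}-m_j\ge t(n_{j+2})^{-2}\ge s_j^{-2}$.
For $n\in N_j$ we have $4\le\psi_n^2\le ns_j^2\le z_j^2+1$. As $N_j$ has at
least $s_j^{-2}$ elements,
\begin{equation*}
  \sum_{n\in N_j}\frac{\psi_n}ne^{-\psi_n^2/2}
  \ge(z_j^2+1)^{-1/2}e^{-(z_j^2+1)/2}\ge c\,z_j^{-1}e^{-z_j^2/2}.
\end{equation*}
Summability now follows from (i).
\end{proof}

\subsection{The exact solution for a Gaussian mean}

For $P_\theta=\mathsf N(\theta,1)$ with $\theta\in\R$, we can dispense with
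both the burn-in period and the asymptotics. Let $d_n=t(n-1)-t(n)$. Define the
\emph{clipping} of a sequence $(y_n)$ to be the sequence $(\check y_n)$ with
$\check y_1=y_1$ and
\begin{equation*}
  \check y_n=\text{the point of }[\check y_{n-1}-d_n,\check y_{n-1}+d_n]
  \text{ nearest to }y_n.
\end{equation*}
Let $(\theta_n^\star)$ be the clipping of the sequence of sample means.

\begin{theorem}\label{thm:exact}
In the Gaussian location model, let $t$ be nonincreasing and put
\begin{equation*}
  \alpha^\star(t)=\lim_{N\to\infty}\P_0\big(|\theta_N^\star|>t(N)\big).
\end{equation*}
An $(\alpha,t(\cdot))$-estimator exists if and only if
$\alpha\ge\alpha^\star(t)$, and in that case $(\theta_n^\star)$ is one.
Moreover, $\alpha^\star(t)<1$ if and only if $\Sigma_1(t)<\infty$.
\end{theorem}

The proof combines a diffuse-prior argument, as in \citet{Wolfowitz50}, with a
principle familiar from stochastic control~\citep{Benes76}: one should steer
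toward the target at full speed.

\begin{proof}
The intervals $\check y_n\pm t(n)$ are nested, and the $n$th contains the
intersection of $\check y_{n-1}\pm t(n-1)$ and $y_n\pm t(n)$. Indeed, if
$y_n>\check y_{n-1}+d_n$, it shares its right endpoint with the former, and
its left endpoint is below that of the latter. The opposite case is symmetric.
Thus clipping never reduces simultaneous coverage, and we need only consider
estimators with $|\hat\theta_n-\hat\theta_{n-1}|\le d_n$. For these, coverage
through time $N$ is the event $|\hat\theta_N-\theta|\le t(N)$. Since clipping
commutes with translations, the limit $\alpha^\star(t)$ exists and is the
failure probability of $(\theta_n^\star)$ at every $\theta$.

For optimality, fix $N$ and draw $\theta\sim\mathsf N(0,1/\lambda)$. The
posterior mean is $\mu_n=(n+\lambda)^{-1}\sum_{i\le n}X_i$. The variables
$\mu_{n+1}-\mu_n$ and $\theta-\mu_n$ are centered Gaussian and independent of
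the data up to time $n$. Define
\begin{align*}
  V_N(y)&=\P(|\theta-\mu_N+y|\le t(N)),\\
  V_{n-1}(y)&=\E\,V_n\big((|y+\mu_n-\mu_{n-1}|-d_n)_+\big).
\end{align*}
Each $V_n$ is even and nonincreasing in $|y|$. This is because such functions
are mixtures of indicators of centered intervals, so that convolution with a
centered Gaussian preserves the property. The constraint on the estimator
gives
\begin{equation*}
  |\mu_n-\hat\theta_n|\ge(|\mu_n-\hat\theta_{n-1}|-d_n)_+,
\end{equation*}
with equality for the clipping of $(\mu_n)$. By backward induction, the
conditional probability of $|\hat\theta_N-\theta|\le t(N)$ given the data up
to time $n$ is at most $V_n(\mu_n-\hat\theta_n)$, again with equality for that
clipping. Hence every $(\alpha,t(\cdot))$-estimator has
\begin{equation*}
  1-\alpha\le V_1(0)=\P(|\check\mu_N-\theta|\le t(N)).
\end{equation*}
As $\lambda\to0$, the vector $(\mu_n-\theta)_{n\le N}$ converges in
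distribution to the vector of sample means under $\P_0$. Clipping is
continuous and commutes with translations, so the portmanteau theorem gives
$1-\alpha\le\P_0(|\theta_N^\star|\le t(N))$. Letting $N\to\infty$ proves that
$\alpha\ge\alpha^\star(t)$.

If $\Sigma_1(t)=\infty$, then $\alpha^\star(t)=1$ by
Corollary~\ref{cor:lower}. If $\Sigma_1(t)<\infty$, then $t>0$, and we run the
construction of Theorem~\ref{thm:upper} with the sample mean as
$\tilde\theta_n$. The errors $e_n=\hat\theta_n-\theta$ form a centered
Gaussian sequence whose law does not depend on $\theta$, and for some $N$ they
satisfy $|e_n|\le t(n)$ for all $n\ge N$ with probability at least $1/2$. The
inequality of \citet{Sidak67} states that, for a centered Gaussian vector, an
event $\{|e_k|\le a_k\}$ is nonnegatively correlated with any intersection of
events of the same form. Coverage at all times therefore has probability at
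least $\frac12\prod_{n<N}\P(|e_n|\le t(n))>0$.
\end{proof}

\section{Proof of Lemma~\ref{lem:scales}}\label{sec:scales}

Multiply $\xi_\theta$ by a nonnegative Lipschitz cutoff that equals one on $J$
and has compact support in $\Theta$. The result is a compactly supported
Lipschitz curve in $L^2(\mu)$, whose derivative belongs to
$L^2(\Leb\otimes\mu)$. Integrating that derivative gives a version of the
curve which, at $\mu$-almost every sample point, is a nonnegative, compactly
supported, absolutely continuous function $f$ of $\theta$, with
$\int\!\int f'^2\,d\theta\,d\mu<\infty$.

Write $\Delta_hf=f(\theta+h)-f(\theta)$. We show that every such $f$
satisfies, for $|\lambda|\le1$,
\begin{align}
  \int_\R\int_0^\infty(\Delta_{\lambda\delta}f-\lambda\Delta_\delta f)^2
  \,\frac{d\delta}{\delta^3}\,d\theta&\le4\int f'^2,\label{eq:sq1}\\
  \int_\R\int_\R(\Delta_hf)^2\min\Big\{1,\frac{|\Delta_hf|}{f(\theta)}\Big\}
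  \frac{dh}{|h|^3}\,d\theta&\le C\int f'^2.\label{eq:sq2}
\end{align}
The lemma follows by integrating these over $\mu$. For the first term of $r$,
substitute $h=\lambda\delta$ and use~\eqref{eq:sq1}. For the second, use
$\int_{|h|}^\infty\delta^{-4}d\delta=|h|^{-3}/3$ and~\eqref{eq:sq2}.

The operator in~\eqref{eq:sq1} has Fourier multiplier
$e^{i\lambda\delta\omega}-1-\lambda(e^{i\delta\omega}-1)$, whose modulus is at
most $\min\{4,\delta^2\omega^2\}$. Since
$\int_0^\infty\min\{16,\delta^4\omega^4\}\,\delta^{-3}d\delta=4\omega^2$,
Plancherel's theorem gives~\eqref{eq:sq1}.

For~\eqref{eq:sq2}, let $M(\theta)=\sup_{h\ne0}|\Delta_hf|/|h|$. The
Hardy--Littlewood maximal inequality gives $\int M^2\le C\int f'^2$. Fix
$\theta$ with $0<M(\theta)<\infty$, and put $h_0=f(\theta)/M(\theta)$. For
$0<|h|\le h_0$ the integrand in~\eqref{eq:sq2} is at most
$M(\theta)^3/f(\theta)$, so this range contributes at most $2M(\theta)^2$. For
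larger $|h|$, nonnegativity of $f$ gives
\begin{equation*}
  -f(\theta)\le\Delta_hf\le f(\theta)+\Delta_hf+\Delta_{-h}f,
\end{equation*}
and therefore $(\Delta_hf)^2\le2f(\theta)^2+2(\Delta_hf+\Delta_{-h}f)^2$. The
first term contributes at most $2M(\theta)^2$ when integrated against
$|h|^{-3}$ over $|h|>h_0$. The second is controlled by~\eqref{eq:sq1} with
$\lambda=-1$. Integrating over $\theta$ proves~\eqref{eq:sq2}. \qed

\section{Proof of Lemma~\ref{lem:onestep}}\label{sec:onestep}

We use Le Cam's one-step method with a truncated score. Take $I=1$ and $n$
large, and let $\beta\in(0,1]$ be the H\"older exponent. Set
\begin{equation*}
  \kappa=\beta/20,\qquad k=\lceil n^{1-\kappa}\rceil,\qquad b=n^{1/10}.
\end{equation*}
All error terms below are uniform in $\theta\in\Theta_0$. By injectivity,
compactness, and $I>0$, we have
$H(P_\theta,P_{\theta'})\ge c|\theta-\theta'|$ on $\Theta_0$.

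Let $x$ maximize $L_k$ over a grid in $\Theta_0$ of mesh $1/n$, and let
$\theta^\circ$ be the grid point nearest to $\theta$. By~\eqref{eq:affinity}
and a union bound,
$\P_{\theta^\circ}(|x-\theta^\circ|\ge n^{\kappa-1/2})\le Cne^{-cn^\kappa}$.
The $k$-samples from $P_\theta$ and $P_{\theta^\circ}$ are within $n^{-1/2}$
in total variation. Thus $h=\theta-x$ satisfies $|h|\le2n^{\kappa-1/2}$ with
$\P_\theta$-probability $1-O(n^{-1/2})$. We condition on first $k$
observations for which this holds.

Let $s=2\xi_x'/\xi_x$ be the score at $x$, set to zero where $\xi_x=0$. Put
$g=s\ind{|s|\le b}$ and
\begin{equation*}
  \tilde\theta_n=x+\frac1{n-k}\sum_{i=k+1}^n\big(g(X_i)-\E_xg\big).
\end{equation*}
With $\delta=4/b$, we have $\xi_x<\delta|\xi_x'|/2$ on the set
$Z=\{2|\xi_x'|>b\,\xi_x\}$. Because $\xi_{x\pm\delta}\ge0$, at almost every
point of $Z$ one of the remainders $\xi_{x\pm\delta}-\xi_x\mp\delta\xi_x'$
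exceeds $\delta|\xi_x'|/2$. These remainders have norm $O(\delta^{1+\beta})$,
so
\begin{equation*}
  \E_xg^2=1-4\int_Z(\xi_x')^2d\mu=1-O(b^{-2\beta}).
\end{equation*}
Also $|\E_xg|\le1/b$, since $\E_xs=0$ and $\E_xs^2\le1$. Now write
$p_\theta-p_x=2\xi_x\Delta+\Delta^2$, where $\Delta=\xi_\theta-\xi_x$
satisfies $\|\Delta-h\xi_x'\|=O(|h|^{1+\beta})$. By Cauchy--Schwarz,
\begin{align*}
  \E_\theta g-\E_xg&=h\,\E_xg^2+O(|h|^{1+\beta}+bh^2)=h+O(n^{-1/2-\kappa}),\\
  \operatorname{Var}_\theta(g)&=\E_xg^2+O(b^2|h|+b^{-2})=1+O(n^{-\kappa}).
\end{align*}
Hence $\sqrt n(\tilde\theta_n-\theta)$ has conditional mean $O(n^{-\kappa})$
and conditional variance $1+O(n^{-\kappa})$. The summands have third absolute
central moment $O(b)$. By the Berry--Esseen theorem, the conditional
distribution function of $\sqrt n(\tilde\theta_n-\theta)$ is uniformly within
$O(b/\sqrt n+n^{-\kappa})=O(n^{-\kappa})$ of $\Phi$. Averaging over the first
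$k$ observations proves the lemma. \qed

\end{document}
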